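# The exact spectral multiplier theorem for Hardy spaces associated with operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dziubański and Preisner proved that $m(L)$ is bounded on $H^1_L$ if $L$ has Gaussian heat kernel bounds on a doubling space of dimension $n$ and $m$ has more than $n/2$ derivatives. For $0<p<2$ and $n>1$ we find a necessary and sufficient condition for $m(L)$ to be bounded on $H^p_L$, uniformly over all operators with Davies–Gaffney estimates. We then determine all Besov conditions that imply boundedness, including every endpoint case. In particular, the order $(n+1)/2$ in the $L^2$-Sobolev condition is optimal, even for Schrödinger operators with bounded nonnegative potentials.

## 1. Introduction

Let $(X,d,\mu)$ be a metric measure space. Write $|E|=\mu(E)$ and $N(E,R)=\{x:d(x,E)\le R\}$. Assume
$$0<|B(x,\lambda r)|\le C_0\lambda^n|B(x,r)|<\infty\qquad(r>0,\ \lambda\ge1).\tag{1.1}$$
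Let $L$ be an injective, nonnegative, self-adjoint operator on $L^2(X)$, and put $A=\sqrt L$. We call $(X,L)$ *admissible* if (1.1) holds and
$$g=0\text{ off }E\quad\Longrightarrow\quad\cos(tA)g=0\text{ off }N(E,|t|).\tag{1.2}$$
Up to multiplying $L$ by a constant, (1.2) is equivalent to the Davies–Gaffney estimates, and it follows from Gaussian heat kernel bounds [CS].

The Hardy space $H^p_L$ is the completion of $\{f\in L^2:Sf\in L^p\}$ under $\|Sf\|_p$, where
$$Sf(x)^2=\int_0^\infty\!\!\int_{B(x,t)}|t^2Le^{-t^2L}f(y)|^2\,\frac{d\mu(y)}{|B(x,t)|}\frac{dt}t .$$
Throughout,
$$0<p<2,\qquad\gamma=\frac1p-\frac12,\qquad s=n\gamma .$$
A bounded continuous function $m$ on $(0,\infty)$ satisfies the Hörmander condition $H(\mathcal X)$ if $\sup_{t>0}\|\eta_0\,m(t\,\cdot)\|_{\mathcal X}<\infty$ for a nonzero $\eta_0\in C_c^\infty(0,\infty)$. We write $B^\alpha_{r,\sigma}$ for the Besov space on $\mathbb R$ based on $L^r$, so that $W^{2,\alpha}=B^\alpha_{2,2}$.

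### Known results

Dziubański and Preisner [DP] proved the $H^1_L$ multiplier theorem under Gaussian bounds and $H(W^{\infty,\alpha})$ with $\alpha>n/2$. Under Davies–Gaffney estimates they required $H(W^{2,\alpha})$ with $\alpha>(n+1)/2$.

The best general results I know are the following.

- Duong and Yan [DY] proved boundedness on $H^p_L$, $p\le1$, for all admissible pairs under $H(C^\alpha)$ with $\alpha>s$.
- Kunstmann and Uhl [KU] covered $1\le p<2$ and Davies–Gaffney estimates of any order, again above the critical smoothness. The basic $L^p$ theorem under Gaussian bounds is in [DOS].
- Under additional restriction estimates, $C^\alpha$ can be replaced by $W^{r,\alpha}$, still with $\alpha>s$ [Ch, COSY].

Kunstmann and Uhl note in [KU, §1] that the optimal order in $H(W^{2,\alpha})$ under Gaussian bounds is unknown. Every $\alpha>(n+1)/2$ suffices, while an example of Thangavelu gives the lower bound $n/2+1/6$.

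Endpoint theorems are known for Fourier multipliers [BS, Se, BRS] and on compact manifolds [Ki]. For general operators they are known for particular multipliers, such as regularized Schrödinger groups [CDLY].

### New results

Let $\mathcal E_k$ be the space of bounded continuous functions on $\mathbb R$ whose Fourier transform is supported in $[-2^k,2^k]$. For a bounded Borel function $F$ and a finite measure $\nu$ on $\mathbb R$, put
$$\varepsilon_k(F;\nu)=\inf_{G\in\mathcal E_k}\|F-G\|_{L^2(\nu)},$$
$$\|F\|_{\mathcal U}=\sup|F|+\sup_{\nu(\mathbb R)=1}\Big(\sum_{k\ge0}\big(2^{ks}\varepsilon_k(F;\nu)\big)^p\Big)^{1/p}.$$
Uniform approximation in place of $L^2(\nu)$ would give the norm of $B^s_{\infty,p}$. The space $\mathcal U$ is larger because a single measure must serve for all $k$.

Fix an even smooth $\eta$ supported in $\{1/2<|\xi|<2\}$ with $\sum_j\eta(2^j\xi)=1$ for $\xi\ne0$. For bounded Borel $m$, set
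$$m_t(\xi)=\eta(\xi)m(t\xi^2),\qquad \mathcal N(m)=\sup_{t>0}\|m_t\|_{\mathcal U}.$$

**Theorem A.** *Let $0<p<2$.*

*(i) For every admissible pair, $\|m(L)\|_{H^p_L\to H^p_L}\le C(n,C_0,p)\,\mathcal N(m)$.*

*(ii) If $n>1$ and $C_0\ge C(n)$, then*
$$\sup_{(X,L)\text{ admissible}}\|m(L)\|_{H^p_L\to H^p_L}\asymp\mathcal N(m).$$

**Theorem B.** *Let $n\ge1$ be an integer, $0<p<2$, $\alpha>0$, $1\le r\le\infty$ and $0<\sigma\le\infty$. The following are equivalent.*

*(a) $H(B^\alpha_{r,\sigma})$ implies that $m(L)$ is bounded on $H^p_L$, for every admissible pair.*

*(b) The same holds for every $L=-\Delta+V$ on $\mathbb R^n$ with $0\le V\le6$.*

*(c) One of the following holds:*

- *$\alpha>s+1/r$;*
- *$\alpha=s+1/r$, $r<\infty$ and $\sigma<1/\gamma$;*
- *$\alpha=s$, $r=\infty$ and $\sigma\le p$.*

*The implication (c)⇒(a) holds for every real $n>0$.*

For $p=1$, the main theorem of [DP] therefore holds with exactly $n/2$ derivatives, in the form $H(B^{n/2}_{\infty,1})$, and without kernel bounds. The condition $H(B^{(n+1)/2}_{2,\sigma})$ suffices if and only if $\sigma<2$. So $H(W^{2,\alpha})$ suffices if and only if $\alpha>(n+1)/2$. The operators in (b) have Gaussian bounds, so this closes the gap noted in [KU].

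Under Gaussian bounds, $H^p_L=L^p$ for $1<p<2$ [KU, §3]. Since $2<1/\gamma$ in that range, duality gives the following.

**Corollary C.** *Assume Gaussian bounds. Let $1<q<\infty$, $q\ne2$, and $\alpha=n|1/q-1/2|$. Each of the endpoint conditions $H(W^{2,\alpha+1/2})$ and $H(B^\alpha_{\infty,\min(q,q')})$ implies that $m(L)$ is bounded on $L^q$. For integer $n$, neither order of smoothness can be lowered in general.*

Theorem A(ii) concerns the whole admissible class. Within the Gaussian class, sharpness is proved on the Besov scale only. Davies–Gaffney estimates of higher order are not treated.

The use of (1.2) goes back to Cheeger–Gromov–Taylor and Sikora. Section 4 uses the atomic decomposition of [CF, HLMMY] to sum over frequencies, as is done for Fourier multipliers in [HNS]. Other borrowed ideas are credited where they occur.

## 2. Preliminaries

Replacing $(d,L)$ by $(d/t,t^2L)$ preserves admissibility and $S$. We call this *rescaling*.

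**Approximation.** Let $\Pi_k$ be convolution with $2^k\phi(2^k\cdot)$, where $\hat\phi\in C_c^\infty(-2,2)$ is even and equals $1$ near $[-1,1]$. Then $\Pi_k$ is the identity on $\mathcal E_k$, maps bounded functions into $\mathcal E_{k+1}$, and satisfies
$$\|H-\Pi_kH\|_\infty\le C_N2^{-kN}\|H^{(N)}\|_\infty .\tag{2.1}$$

Let $\nu_g$ be the spectral measure of $A$ at $g$, symmetrized about $0$. Its mass is $\|g\|_2^2$. If $G\in\mathcal E_k$ is even, then $G(A)$ enlarges supports by at most $2^k$. This follows from (1.2) by Fourier inversion, after mollifying $\hat G$. When $F$ and $\nu$ are even, the infimum defining $\varepsilon_k$ can be taken over even $G$. Hence, for even $F$ and $g$ vanishing off $E$,
$$\|F(A)g\|_{L^2(X\setminus N(E,2^k))}\le\varepsilon_k(F;\nu_g).\tag{2.2}$$

**Lemma 1.** *(a) If $\chi\in C_c^\infty$, then $\|\chi F\|_{\mathcal U}\le C_\chi\|F\|_{\mathcal U}$.*

*(b) For integers $u\ge0$, $\|(F-\Pi_uF)(2^{-u}\cdot)\|_{\mathcal U}\lesssim2^{-us}\|F\|_{\mathcal U}$.*

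*Proof.* (a) If $G\in\mathcal E_k$, then $G\,\Pi_k\chi\in\mathcal E_{k+2}$. For a probability measure $\nu$, (2.1) gives
$$\|\chi F-G\,\Pi_k\chi\|_{L^2(\nu)}\le C_\chi\big(\|F-G\|_{L^2(\nu)}+2^{-k(s+1)}\sup|F|\big).\tag{2.3}$$

(b) For $G\in\mathcal E_u$ we have $|F(x)-\Pi_uF(x)|\le\|F-G\|_{L^1(\nu)}$, where $\nu=\delta_x+2^u|\phi(2^u(x-\xi))|\,d\xi$. Thus $\sup|F-\Pi_uF|\lesssim2^{-us}\|F\|_{\mathcal U}$. For $k\ge1$, the $k$-th approximation error of the dilated function equals $\varepsilon_{k+u}(F;\nu')$, where $\nu'$ is a dilate of the given measure. ∎

**Cubes.** By [HK], repeating generations if necessary, there are nested Borel partitions $\mathcal D_k$ of $X$, $k\in\mathbb Z$, with
$$B(z_Q,c2^k)\subset Q\subset B(z_Q,2^{k-1})\qquad(Q\in\mathcal D_k).$$
Put $\ell(Q)=2^k$ and $\lambda Q=B(z_Q,\lambda\ell(Q))$. A cube remembers its generation, and an inclusion $P\subset Q$ of cubes includes the condition $\ell(P)\le\ell(Q)$.

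Fix a set $\Omega$ and a range of generations $[k_0,k_1]$. Consider the cubes in this range that have generation $k_0$ or satisfy $100Q\subset\Omega$. The maximal ones form a partition $\mathcal W(\Omega)$ of $X$.

If $W,W'\in\mathcal W(\Omega)$ and $10W$ meets $10W'$, then $\ell(W')\ge\ell(W)/4$. Otherwise the parent $W''$ of $W'$ would satisfy $100W''\subset100W\subset\Omega$. By doubling,
$$\text{each ball }10W\text{ meets boundedly many balls }10W'.\tag{2.4}$$

Define
$$[g]_k^p=\sum_{Q\in\mathcal D_k}\big(|Q|^\gamma\|g\|_{L^2(Q)}\big)^p .$$
Doubling and $p\le2$ give $[g]_{k+v}\lesssim2^{vs}[g]_k$ for $v\ge0$.

**Blocks.** Fix $q_0=p/2$ and an integer $M>n/q_0$. A *block of size $\lambda$ on $Q$* is a function $a=(\ell(Q)^2L)^Mb$ such that each $(\ell(Q)^2L)^jb$, $0\le j\le M$, vanishes off $10Q$ and has $L^2$ norm at most $\lambda$.

**Lemma 2.** *Such a block satisfies $\|Sa\|_q\lesssim\lambda|Q|^{1/q-1/2}$ for $q_0\le q\le2$.*

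*Proof.* Rescale so that $\ell(Q)=1$. Since $\int_{B(y,t)}|B(x,t)|^{-1}d\mu(x)\lesssim1$, the operator $S$ is bounded on $L^2$.

We have $t^2Le^{-t^2L}a=t^{-2M}\psi(tA)b$ with $\psi(\xi)=\xi^{2M+2}e^{-\xi^2}$. Let $k\ge6$. If $t\le2^{k-2}$, the points within $t$ of $X\setminus2^kQ$ are farther than $2^{k-1}$ from $10Q$. By (2.1), (2.2) and Fubini,
$$\|Sa\|^2_{L^2(X\setminus2^kQ)}\lesssim\lambda^2\int_0^\infty t^{-4M}\min(1,2^{-k}t)^{4M+2}\frac{dt}t\lesssim2^{-4Mk}\lambda^2 .$$
Now apply Hölder's inequality on dyadic annuli. ∎

## 3. One frequency scale

**Proposition 3.** *If $F$ is even and $f\in L^2$ has bounded support, then $[F(2^kA)f]_k\lesssim\|F\|_{\mathcal U}[f]_k$.*

*Proof.* Assume $k=0$ and $\|F\|_{\mathcal U}=[f]_0=1$. Write $T=F(A)$ and $f_Q=1_Qf$.

**The case $p\le1$.** Since $[\,\cdot\,]_0^p$ is subadditive, we may assume $f=f_Q$ with $Q\in\mathcal D_0$. The unit cubes $Q'$ with $2^j<d(Q',Q)\le2^{j+1}$ have total measure $\lesssim2^{jn}|Q|$. By Hölder and (2.2), they contribute at most $C(|Q|^\gamma2^{js}\varepsilon_j(F;\nu_f))^p$ to $[Tf]_0^p$. Sum over $j\ge0$, and use the $L^2$ bound for the cubes with $d(Q',Q)\le1$.

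**The case $1<p<2$.** Apply (2.2) to $\bar F$ and use $\ell^p\subset\ell^2$. This gives $\|d(\cdot,E)^sT^*v\|_2\lesssim\|v\|_2$ for $v$ vanishing off $E$. By duality, for every measurable set $E$,
$$\|Th\|_{L^2(E)}\lesssim\|d(\cdot,E)^{-s}h\|_2 .\tag{3.1}$$

Put $\langle g\rangle_E=|E|^{-1/2}\|g\|_{L^2(E)}$. We must show $|\langle Tf,g\rangle|\lesssim1$ for boundedly supported $g$ with $\sum_{Q\in\mathcal D_0}|Q|\langle g\rangle_Q^{p'}=1$.

*Step 1: a stopping tree.* Let $g^*(x)$ be the supremum of $\langle g\rangle_B$ over balls $B\ni x$ of radius at least $1$. It is bounded, and it is bounded away from zero on bounded sets. Let $\Omega_l=\{g^*>2^l\}$. The maximal theorem in $L^{p'/2}$, applied to $\sum_{Q\in\mathcal D_0}\langle g\rangle_Q^21_Q$, gives $\sum_l2^{lp'}|\Omega_l|\lesssim1$.

Choose $K\ge0$ with $2^K>\operatorname{diam}(\operatorname{supp}f\cup\operatorname{supp}g)$. Let $\mathcal W_l$ consist of the cubes of $\mathcal W(\Omega_l)$, with generations $[0,K]$, that meet $\operatorname{supp}f$. For some $l_0<l_1$ we have $\mathcal W_{l_0}\subset\mathcal D_K$ and $\mathcal W_{l_1}\subset\mathcal D_0$.

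The pairs $(l,G)$ with $G\in\mathcal W_l$ and $l_0\le l\le l_1$ form a finite forest. The children of $(l,G)$ are the $(l+1,P)$ with $P\subset G$. We denote a node by its cube. With $\tilde Q=N(Q,\ell(Q))$, telescoping gives
$$\langle Tf,g\rangle=\sum_{Q\in\mathcal D_0}\langle Tf_Q,1_{\tilde Q}g\rangle+\sum_G\ \sum_{P\text{ child of }G}\langle Tf_P,1_{\tilde G\setminus\tilde P}\,g\rangle .\tag{3.2}$$
The first sum is $O(1)$ by the $L^2$ bound, doubling and Hölder.

Call a non-leaf node $G$ *active* if its children have smaller generation than $G$. Only active nodes contribute to the second sum. They satisfy $G\subset\Omega_l$, so
$$\sum_{G\text{ active}}\omega_G^{p'}\lesssim1,\qquad\text{where }\omega_G=2^l|G|^{1/p'}.\tag{3.3}$$

Let $\beta_P$ be the least measure of a unit cube inside $P$. Let $P$ be a child of an active $G$. By maximality, some point within $C\ell(P)$ of $P$ has $g^*\le2^{l+1}$. By (1.1),
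$$\int_{N(P,\rho)}|g|^2\lesssim4^l\beta_P\rho^n\quad(\rho\ge\ell(P)),\qquad\int_{\tilde G}|g|^2\lesssim4^l|G| .\tag{3.4}$$

Put $x_P=\beta_P^\gamma\|f_P\|_2$. As in the heavy-path decomposition of Sleator and Tarjan, choose for each non-leaf node one child with maximal $x_P$ and call it *heavy*. Call the other children *light*. Let $Y_G$ be the sum of $x_P^p$ over the light children of $G$.

We have $x_G^2\le\sum_Px_P^2$, summed over all children. Concavity of $t^{p/2}$ gives $x_G^p\le x_{\rm heavy}^p+\frac p2Y_G$. Thus $(1-\frac p2)Y_G\le\sum_Px_P^p-x_G^p$, and telescoping yields
$$\sum_GY_G\lesssim1.\tag{3.5}$$

*Step 2: light children.* We claim that the light children of an active $G$ together contribute $O(\omega_GY_G^{1/p})$ to (3.2).

By (2.4), they split into boundedly many classes $\mathcal C$ within which the sets $\tilde P$ are disjoint. Let $\mathcal B$ be a uniformly random subset of $\mathcal C$. Write $f_{\mathcal B}=\sum_{P\in\mathcal B}f_P$ and $Z_{\mathcal B}=\bigcup_{P\in\mathcal B}\tilde P$. The standard decoupling identity is
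$$\sum_{P\in\mathcal C}1_{\tilde G\setminus\tilde P}Tf_P=1_{\tilde G\setminus Z_{\mathcal C}}Tf_{\mathcal C}+4\,\mathbb E\big[1_{Z_{\mathcal C\setminus\mathcal B}}Tf_{\mathcal B}\big].$$
So it suffices to bound $\langle Tf_{\mathcal B},1_Eg\rangle$ for any set $\mathcal B$ of light children and any $E\subset\tilde G\setminus Z_{\mathcal B}$. We may assume $x_P>0$ on $\mathcal B$.

For $j\ge0$ define radii $\rho_{P,j}$ and sets $U_j$ by
$$\beta_P\rho_{P,j}^n=2^{-j}|G|\,x_P^p/Y_G,\qquad U_j=E\cap\bigcup_{P\in\mathcal B}N(P,\rho_{P,j}),$$
and let $U_{-1}=E$. Only those $P$ with $\rho_{P,j}>\ell(P)$ contribute to $U_j$. Hence $U_j$ is eventually empty, and (3.4) gives $\int_{U_j}|g|^2\lesssim4^l2^{-j}|G|$ for $j\ge-1$.

By (3.1) and the identity $2-2\gamma p=p$,
$$\|Tf_{\mathcal B}\|^2_{L^2(E\setminus U_j)}\lesssim\sum_{P\in\mathcal B}x_P^2(\beta_P\rho_{P,j}^n)^{-2\gamma}\le(2^j/|G|)^{2\gamma}Y_G^{2/p}.$$
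Cauchy–Schwarz on each $U_{j-1}\setminus U_j$ now gives the bound $C\omega_GY_G^{1/p}\sum_j2^{j(\gamma-1/2)}$. Since $\gamma<1/2$, the claim follows.

*Step 3: heavy children.* Let $P$ be the heavy child of an active $G$, and let $Q_k\in\mathcal D_k$ contain $P$. Split $\tilde G\setminus\tilde P$ into the sets $D_k=\tilde Q_{k+1}\setminus\tilde Q_k$ with $\ell(P)\le2^k<\ell(G)$. Each $D_k$ is disjoint from $N(P,2^k)$. Since $2\gamma+2/p'=1$, (3.4) gives
$$\|g\|_{L^2(D_k)}\lesssim4^{l\gamma}\beta_P^\gamma2^{ks}\|g\|_{L^2(D_k)}^{2/p'} .$$
By (2.2), Hölder and (3.4), the contribution of $P$ is $O(\omega_GH_G)$, where
$$H_G^p=\sum_{\ell(P)\le2^k<\ell(G)}\big(2^{ks}\varepsilon_k(F;\nu_{\beta_P^\gamma f_P})\big)^p .$$
In view of (3.3) and (3.5), it remains to show $\sum_GH_G^p\lesssim1$.

The forest splits into maximal chains $P_0,\dots,P_J$, where $P_0$ is a leaf and $P_i$ is the heavy child of $P_{i+1}$. Fix a chain and put $\varphi_i=\beta_{P_i}^\gamma f1_{P_i\setminus P_{i-1}}$, with $P_{-1}=\emptyset$. These functions are orthogonal. Also $\|\varphi_0\|_2=x_{P_0}$, and $\|\varphi_i\|_2^p\le Y_{P_i}$ for $i\ge1$.

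Let $\mathcal F$ be a unitary map that turns $A$ into a multiplication operator. For orthogonal functions and $p<2$, the Menshov–Paley inequality (a special case of [CK]) states that
$$\varphi^*=\max_i\Big|\sum_{j\le i}\mathcal F\varphi_j\Big|\quad\text{satisfies}\quad\|\varphi^*\|_2^p\le C_p\sum_j\|\varphi_j\|_2^p .$$
The numbers $\beta_{P_i}$ are nonincreasing, so Abel summation gives $|\mathcal F(\beta_{P_i}^\gamma f_{P_i})|\le2\varphi^*$. Thus all the spectral measures along the chain are dominated by one measure, of mass $4\|\varphi^*\|_2^2$.

The ranges of $k$ along the chain are disjoint. By the definition of $\mathcal U$, the chain contributes at most $C\sum_j\|\varphi_j\|_2^p$ to $\sum_GH_G^p$. Sum over the chains and use (3.5). ∎

## 4. Proof of Theorem A(i)

Assume $\mathcal N(m)=1$. Choose an even $\Theta_0\ge0$ with $\hat\Theta_0\in C_c^\infty(-1,1)$ and $\Theta_0>0$ on $[-4,4]$. Put $\Theta(\xi)=\xi^{2M}\Theta_0(\xi)$, normalized so that $\int_0^\infty\Theta(t)t^2e^{-t^2}dt/t=1$.

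For finite sequences $h_j\in L^2$, uniformly in $v\ge0$,
$$\Big\|S\sum_j\Theta(2^jA)h_j\Big\|_p^p\lesssim\sum_j[h_j]_{j+v}^p .\tag{4.1}$$
Indeed, for $Q\in\mathcal D_{j+v}$, the function $\Theta(2^jA)(1_Qh_j)$ is a block on $Q$ of size $C\|h_j\|_{L^2(Q)}$. Lemma 2 then proves (4.1) for exponents in $[q_0,1]$. For exponent $2$ it follows from $\sum_j\Theta(2^j\xi)^2\lesssim1$. Since $S$ is the norm of a linear Hilbert-space-valued operator, Riesz–Thorin interpolation gives the exponents between $1$ and $2$.

*Step 1: decomposition of $f$.* Let $f\in L^2$ with $\|Sf\|_p=1$, and put $f_t=t^2Le^{-t^2L}f$. By the spectral theorem,
$$\Big\|\int_0^\infty\Theta(tA)g_t\frac{dt}t\Big\|_2^2\lesssim\int_0^\infty\|g_t\|_2^2\frac{dt}t\tag{4.2}$$
for any family $g_t$. Define
$$e_Q=\int_{\ell(Q)}^{2\ell(Q)}\Theta(tA)(1_Qf_t)\frac{dt}t,\qquad c_Q^2=\int_{\ell(Q)}^{2\ell(Q)}\|1_Qf_t\|_2^2\frac{dt}t .$$
Then $f=\sum_Qe_Q$ in $L^2$, and $\sum_Qc_Q^21_Q/|Q|\lesssim(Sf)^2$. By Fatou's lemma it suffices to prove $\|S(m(L)f')\|_p\lesssim1$ for finite partial sums $f'$. From now on $Q$ ranges over a fixed finite family with $c_Q>0$.

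Let $O_i=\{Sf>2^i\}$, and let $i(Q)$ be the largest $i$ with $|Q\cap O_i|>|Q|/2$. Put $\Omega_i=\bigcup_{i(Q)=i}100Q$. The maximal theorem gives $|\Omega_i|\lesssim|O_i|$, so $\sum_i2^{ip}|\Omega_i|\lesssim1$.

Form $\mathcal W(\Omega_i)$ with a range of generations that contains those of our family. For $W\in\mathcal W(\Omega_i)$, let $a_{i,W}$ be the sum of the $e_Q$ with $Q\subset W$ and $i(Q)=i$. Discard the $W$ for which this sum is empty. The remaining ones lie in $\Omega_i$. Summing over the same $Q$,
$$\sum c_Q^2\le2\int_{W\setminus O_{i+1}}\sum\frac{c_Q^21_Q}{|Q|}\lesssim4^i|W| .$$

It follows that $a_{i,W}=(\ell(W)^2L)^Mb_{i,W}$ is a block of size $C2^i|W|^{1/2}$, with all supports in $3W$. Here $b_{i,W}$ is obtained by replacing $\Theta(tA)$ with $(t/\ell(W))^{2M}\Theta_0(tA)$. The norm bounds follow from Cauchy–Schwarz in $t$ for $j<M$, and from (4.2) for $j=M$.

Let $a^{(k)}$ and $b^{(k)}$ be the sums of the $a_{i,W}$ and $b_{i,W}$ with $\ell(W)=2^k$. For fixed $W$, the sum over $i$ is dominated by a geometric series. Hence
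$$\sum_k\big([a^{(k)}]_k^p+[b^{(k)}]_k^p\big)\lesssim\sum_{i,W}2^{ip}|W|\lesssim1.\tag{4.3}$$

*Step 2: decomposition of $m$.* Put $F_j=m_{4^{-j}}/\Theta$. Then $\|F_j\|_{\mathcal U}\lesssim1$ by Lemma 1(a), and $m(\xi^2)=\sum_j(\Theta F_j)(2^j\xi)$ for $\xi\neq0$. Define
$$G_k(\xi)=\sum_{u\ge0}(\Theta\cdot\Pi_uF_{k-u})(2^{k-u}\xi),$$
$$h_{k,u}=\begin{cases}(F_{k-u}-\Pi_uF_{k-u})(2^{k-u}A)\,a^{(k)},&u\ge0,\\[2pt] 2^{2Mu}(\xi^{2M}F_{k-u})(2^{k-u}A)\,b^{(k)},&u<0.\end{cases}$$
With convergence in $L^2$,
$$m(L)f'=\sum_kG_k(A)a^{(k)}+\sum_{u\in\mathbb Z}\sum_k\Theta(2^{k-u}A)h_{k,u}.\tag{4.4}$$

Proposition 3 and Lemma 1 give
$$[h_{k,u}]_k\lesssim2^{-us}[a^{(k)}]_k\quad(u\ge0),\qquad[h_{k,u}]_{k-u}\lesssim2^{(2M-s)u}[b^{(k)}]_k\quad(u<0).$$
By (4.1) and (4.3), the $u$-th term of the double sum in (4.4) has $H^p_L$ norm $O(2^{-c|u|})$ for some $c>0$. So the double sum has norm $O(1)$.

*Step 3: the local part.* The functions $G_k$ are even, uniformly bounded, and belong to $\mathcal E_{k+2}$. So for $\ell(W)=2^k$, the function $a'_{i,W}=G_k(A)a_{i,W}$ is again a block on $W$ of size $C2^i|W|^{1/2}$.

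Put $v_i=S(\sum_Wa'_{i,W})$. Then $\|v_i\|_q^q\lesssim2^{iq}|\Omega_i|$, for $q=q_0$ by Lemma 2 and for $q=2$ by (2.4). Fix $q_1\in(p,2)$. Chebyshev's inequality and Cauchy–Schwarz give
$$\Big|\Big\{\sum_iv_i>2^j\Big\}\Big|\lesssim\sum_{i\le j}2^{(i-j)q_1}|\Omega_i|+\sum_{i>j}2^{(i-j)q_0}|\Omega_i| .$$
Multiply by $2^{jp}$ and sum over $j$. This gives $\|\sum_iv_i\|_p^p\lesssim\sum_i2^{ip}|\Omega_i|\lesssim1$, which bounds the first sum in (4.4). ∎

Step 3 with $v_i=|\sum_Wa_{i,W}|$ also proves the known inequality
$$\|f\|_p\lesssim\|Sf\|_p\qquad(f\in L^2).\tag{4.5}$$

## 5. Proof of Theorem A(ii)

Let $\Lambda$ be the supremum in the theorem. By rescaling, $\Lambda$ is the same for $m$ and for $m(t\,\cdot)$. So it suffices to prove $\|m_1\|_{\mathcal U}\lesssim\Lambda$.

Let $\nu$ be a finitely supported probability measure on $(0,\infty)$, and put $\rho=\frac2\pi d\xi+\nu$ on $(0,\infty)$. Let $\mathcal H_R\subset L^2(\rho)$ consist of the continuous functions
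$$\mathcal Cg(\xi)=\int g(x)\cos(x\xi)\,dx,\qquad g\in L^2(0,R).$$
The next lemma is a form of the Gelfand–Levitan construction.

**Lemma 4.** *There is a unitary $U:L^2(\rho)\to L^2(0,\infty)$ with $U\mathcal H_R=L^2(0,R)$ for all $R>0$.*

*Proof.* By Plancherel, identify $L^2(\rho)$ with pairs $(g,v)\in L^2(0,\infty)\oplus L^2(\nu)$. Let $\varphi(x)=\cos(x\,\cdot)\in L^2(\nu)$. For compactly supported $g$, put
$$K(x)=I+\int_0^x\varphi\otimes\varphi,\qquad e(x)=v-\int_0^xg\varphi,\qquad U(g,v)=u=g+\langle K^{-1}e,\varphi\rangle .$$
Differentiation gives $\langle K^{-1}e,e\rangle'=|g|^2-|u|^2$. As $x\to\infty$, $K(x)/x$ tends to a positive definite matrix, and $e$ is eventually constant. Integrating gives $\|u\|^2=\|g\|^2+\|v\|^2$. So $U$ extends to an isometry.

If $(g,v)\in\mathcal H_R$, then $e$ and $u$ vanish beyond $R$. Conversely, let $u\in L^2(0,R)$. Solve the linear equation $e'=-(u-\langle K^{-1}e,\varphi\rangle)\varphi$ with $e(R)=0$. Then $g=u-\langle K^{-1}e,\varphi\rangle$ and $v=e(0)$ give a preimage of $u$ in $\mathcal H_R$. ∎

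Let $A_0=U\xi U^{-1}$. Multiplication by $\cos(t\xi)$ maps $\mathcal H_R$ into $\mathcal H_{R+|t|}$. So $\cos(tA_0)$ maps $L^2(0,R)$ into $L^2(0,R+|t|)$. By self-adjointness it maps $L^2(R+|t|,\infty)$ into $L^2(R,\infty)$. Splitting a function over short intervals shows that $A_0$ satisfies (1.2).

*The space.* We let waves travel at all speeds in $(0,1]$, which spreads them evenly. Let $Y=\{0,1\}^{\mathbb N}$ carry the fair product measure and the metric $d_Y(y,y')=2^{-j/(n-1)}$, where $j$ is the first index with $y_j\ne y_j'$. Let $X=[0,\infty)\times Y$, with the maximum metric and $d\mu=(1+x)^{n-1}dx\,dy$. Then
$$|B((x,y),r)|\asymp r\,\big((1+x+r)\min(r,1)\big)^{n-1},$$
so (1.1) holds with $C_0=C(n)$.

The variable $c(y)=\sum_{j\ge1}y_j2^{-j}$ is uniformly distributed on $[0,1]$. Define a unitary map $J:L^2(dx\,dy)\to L^2(X)$ by
$$Ju(x,y)=(1+x)^{-(n-1)/2}c(y)^{-1/2}u(x/c(y),y).$$
Put $L=J(A_0^2\otimes I)J^{-1}$. It is injective, and it acts on each ray with propagation speed at most $c(y)\le1$. Thus $(X,L)$ is admissible.

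*The test function.* Every $\xi^{2j}\Theta_0$ lies in $\mathcal H_1$. So $f=J(U\Theta\otimes1)$ is a block of size $O(1)$ on a unit cube at $x=0$. By Lemma 2, $\|S(m(L)f)\|_p\lesssim\Lambda$.

Put $\Psi_t=t^2\xi^2e^{-t^2\xi^2}\Theta$ and $u_t=U(\Psi_t\,m(\xi^2))$. Then $t^2Le^{-t^2L}m(L)f=J(u_t\otimes1)$. Balls of radius $t\ge1$ contain whole $Y$-fibres, and
$$\int_0^1|u_t(x'/c)|^2\frac{dc}c=\int_{x'}^\infty|u_t(z)|^2\frac{dz}z .$$
Therefore
$$S(m(L)f)(x,y)^2\gtrsim(1+x)^{1-n}\int_1^2\int_{(x-1)_+}^x\int_{x'}^\infty|u_t(z)|^2\frac{dz}z\,dx'\,dt .$$

Let $I_0=[0,2)$ and $I_k=[2^k,2^{k+1})$ for $k\ge1$. Put $d_k^2=\int_1^2\|u_t\|^2_{L^2(I_k)}dt$. For $2^{k-1}\le x\le2^k$, the right side above is $\gtrsim2^{-kn}d_k^2$. This region has measure $\asymp2^{kn}$, so $\sum_k(2^{ks}d_k)^p\lesssim\Lambda^p$. Put $D_k^2=\sum_{l\ge k}d_l^2$. Then $D_k^p\le\sum_{l\ge k}d_l^p$, and hence
$$\sum_{k\ge0}(2^{ks}D_k)^p\lesssim\Lambda^p .\tag{5.1}$$

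Taking $\nu=\delta_1$, the bound on $D_0$ gives $|m(1)|\lesssim\Lambda$. By rescaling, $\sup|m|\lesssim\Lambda$.

For $k\ge1$, Lemma 4 gives
$$D_k^2=\int_1^2\operatorname{dist}_{L^2(\rho)}\big(\Psi_t\,m(\xi^2),\mathcal H_{2^k}\big)^2dt .$$
Choose $t_k\in[1,2]$ at which the distance is at most $D_k$, and let $G_k\in\mathcal H_{2^k}$ be the nearest point. The functions $\chi_k=\eta/\Psi_{t_k}$ form a bounded set in $C_c^\infty$. By (2.3) and (5.1), the even functions $\tilde G_k=G_k\Pi_k\chi_k\in\mathcal E_{k+2}$ satisfy
$$\sum_{k\ge1}\big(2^{ks}\|m_1-\tilde G_k\|_{L^2(\nu)}\big)^p\lesssim\Lambda^p .\tag{5.2}$$

It remains to pass to an arbitrary probability measure $\nu'$ on $\mathbb R$. We have $\|G_k\|_{L^2(\rho)}\lesssim\sup|m|$. So $\tilde G_k$ and $\tilde G_k'$ are bounded by constants that depend on $k$ and $m$ but not on $\nu$.

Given $\delta>0$, choose a Borel map $\pi:\mathbb R\to(0,\infty)$ with finite range such that
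$$\big|\pi(\xi)-|\xi|\big|+|m_1(\pi(\xi))-m_1(\xi)|<\delta$$
off a set of $\nu'$-measure less than $\delta$. Apply (5.2) to $\nu=\pi_*\nu'$, keep finitely many terms, and let $\delta\to0$. This bounds every partial sum of $\sum_k(2^{ks}\varepsilon_k(m_1;\nu'))^p$ by $C\Lambda^p$. ∎

## 6. Theorem B: (c) implies (a)

Besov spaces are locally invariant under smooth multipliers and smooth changes of variable. So $H(B^\alpha_{r,\sigma})$ is equivalent to $\sup_t\|m_t\|_{B^\alpha_{r,\sigma}}<\infty$. By Theorem A(i), it suffices to embed the spaces in (c) into $\mathcal U$.

Write $F_0=\Pi_0F$ and $F_l=\Pi_lF-\Pi_{l-1}F$ for $l\ge1$. For a probability measure $\nu$ and $k\geq1$, we have $\varepsilon_k(F;\nu)\le\sum_{l\ge k}\|F_l\|_\infty$. Hence $B^s_{\infty,p}\subset\mathcal U$. By the standard Besov embeddings, this covers the first and third cases of (c). The second case is the following.

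**Proposition 5.** *If $1\le r<\infty$ and $\sigma<1/\gamma$, then $B^{s+1/r}_{r,\sigma}\subset\mathcal U$ continuously.*

*Proof.* Let $b_l=2^{l(s+1/r)}\|F_l\|_r$, with $\|b\|_{\ell^\sigma}=1$. Fix a probability measure $\nu$ and $0<\beta<\min(s,1)$. Let $\mathcal I_k$ be the family of intervals $2^{-k}(j-1,j+1)$, $j\in\mathbb Z$. For $I\in\mathcal I_k$ put
$$w_I=\min_{x\in\bar I}\int_I(2^k|\xi-x|)^{2\beta}d\nu(\xi)\le4,$$
and let $x_I$ attain the minimum.

*Step 1: $\nu$ cannot be spread out at many scales.* We claim that
$$\sum_k\sum_{I\in\mathcal I_k}w_I^{\tau}\le C_\tau\qquad\text{for every }\tau>1.\tag{6.1}$$
Let $0<\theta<1$. Using quantiles, choose a set $Z$ of $O(1/\theta)$ points such that each component of $\mathbb R\setminus Z$ has $\nu$-measure at most $\theta/16$.

Suppose $I\in\mathcal I_k$ and $w_I>\theta$. Then $I$ meets $Z$. Testing with $x\in I\cap Z$ gives
$$w_I\le\theta/2+(2^k\operatorname{diam}(I\cap Z))^{2\beta}.$$
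So $I$ contains consecutive points $z<z'$ of $Z$ with
$$c\,\theta^{1+1/(2\beta)}\le2^k(z'-z)\le2 .$$
Each consecutive pair arises from $O(\log(2/\theta))$ intervals, counting all generations. Therefore $\#\{I:w_I>\theta\}\lesssim\theta^{-1}\log(2/\theta)$, which proves (6.1).

*Step 2: approximation.* Let $h_k=\sum_{l>k}F_l$. Bernstein's inequality gives $\|h_k\|_\infty\lesssim2^{-ks}$. For $I\in\mathcal I_k$ let
$$a_I=\sup_{\xi\ne\xi'\in\bar I}\frac{|h_k(\xi)-h_k(\xi')|}{(2^k|\xi-\xi'|)^\beta}.$$
For $l>k$, the Plancherel–Pólya inequality gives $\sum_{I\in\mathcal I_k}\sup_I(|F_l|+2^{-l}|F_l'|)^r\lesssim2^l\|F_l\|_r^r$. Consequently
$$\Big(\sum_{I\in\mathcal I_k}a_I^r\Big)^{1/r}\lesssim2^{-ks}\tilde b_k,\qquad\tilde b_k=\sum_{l>k}2^{-(l-k)(s-\beta)}b_l,\qquad\|\tilde b\|_{\ell^\sigma}\lesssim1 .$$

Choose $\tau>1$ so close to $1$ that $2\tau'\ge r$ and
$$\frac1{p_0}:=\frac1\sigma+\frac1{2\tau}>\frac1p .$$
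Put $c_k=\tilde b_k(\sum_{I\in\mathcal I_k}w_I^\tau)^{1/(2\tau)}$. By (6.1) and Hölder, $\|c\|_{\ell^{p_0}}\lesssim1$.

Let $(\chi_I)$ be a nonnegative smooth partition of unity subordinate to $\mathcal I_k$, obtained by translating and dilating one bump. Put $H_k=\sum_Ih_k(x_I)\chi_I$. Convexity and Hölder give
$$\|h_k-H_k\|_{L^2(\nu)}^2\le\sum_{I\in\mathcal I_k}a_I^2w_I\lesssim(2^{-ks}c_k)^2 .$$
Also $\|H_k^{(N)}\|_\infty\le C_N2^{k(N-s)}$.

Write $e_k=2^{ks}\varepsilon_k(F;\nu)$. Approximate $F$ by $\Pi_kF+\Pi_{k+j}H_k\in\mathcal E_{k+j+1}$. By (2.1),
$$e_{k+j+1}\le C_N2^{js}(c_k+2^{-jN})\qquad(j,k\ge0).$$
So $(e_k)$ is bounded, and
$$\#\{k:e_k>2C_N2^{-j(N-s)}\}\le j+1+\#\{k:c_k>2^{-jN}\}\lesssim2^{jNp_0}.$$
Take $N$ with $(N-s)p>Np_0$. Summing over $j$ gives $\sum_ke_k^p\lesssim1$, uniformly in $\nu$. ∎

## 7. Theorem B: (b) implies (c)

The implication (a)⇒(b) is immediate. For (b)⇒(c) we build a potential out of nested barriers. Each barrier traps a wave and releases it slowly, which is Gamow's mechanism for shape resonances. Placing barriers very far apart is a device familiar from the work of Pearson and of Simon–Spencer.

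**Proposition 6.** *There exist a radial potential $3/4\le V\le6$, a function $f\in C_c^\infty(\mathbb R^n)$, and numbers $\lambda_j\in[2,4]$, $\delta_j\in(0,1]$, $w_j>0$ with the following properties. The potential is smooth near $\operatorname{supp}f$, $\delta_{j+1}\le4^{-j}\delta_j$, and $\sum_jw_j=\infty$. With $L=-\Delta+V$ and $\psi_j(\lambda)=\delta_j/(\lambda-\lambda_j-i\delta_j)$,*
$$|\psi_j(L)f|\ge c\,w_j^{1/2}\delta_j^{n/2}\quad\text{on at least half of }\ \Gamma_j=\{1\le\delta_j|x|\le2\}.\tag{7.1}$$

*Proof.* Write $\rho=|x|$ and take
$$V=W(\rho)-\frac{(n-1)(n-3)}{4\rho^2}1_{\{\rho>n\}},$$
where $W$ takes only the values $1$ and $5$. Identify a radial function isometrically with its profile in $L^2(d\rho)$, by multiplying by a constant times $\rho^{(n-1)/2}$. For $\rho>n$, $L$ acts on profiles as $-d^2/d\rho^2+W$.

Fix a real nonzero $\chi\in C_c^\infty(1,2)$. Let $f$ be the unit vector with profile proportional to $\chi(\rho/\rho_1)\cos(\sqrt2\rho)$, and let $W=1$ on $[0,2\rho_1]$. For large $\rho_1\ge n$ we have $\|(L-3)f\|_2\le1/2$. So, however $W$ is continued, the spectral measure of $L$ at $f$ gives mass at least $3/4$ to $[2,4]$.

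Suppose $W$ has been fixed on $[0,R]$, where $R\ge2\rho_1$. We describe one stage of the construction.

*Closing the cavity.* First put $W=5$ on $(R,\infty)$. The essential spectrum is then $[5,\infty)$. So the radial spectrum in $[2,4]$ consists of finitely many simple eigenvalues $\lambda$. Let $y_\lambda$ be their real normalized profiles, and put $w_\lambda=\langle f,y_\lambda\rangle^2$. Keep those with $w_\lambda>0$. Then $\sum w_\lambda\ge3/4$.

Fix one such $\lambda$. Embed $y_\lambda$ in the analytic family $y_z$ of solutions of $(L-z)y=0$ that are regular at the origin. With $\kappa(z)=\sqrt{5-z}$, for $\rho\ge R$ we have
$$y_z=a(z)e^{-\kappa(z)(\rho-R)}+b(z)e^{\kappa(z)(\rho-R)},\qquad b(\lambda)=0 .$$
Differentiate the identity $(z-\lambda)\int_0^\rho y_zy_\lambda=(y_zy_\lambda'-y_z'y_\lambda)(\rho)$ at $z=\lambda$, and let $\rho\to\infty$. This gives
$$1=-2\kappa(\lambda)a(\lambda)b'(\lambda).\tag{7.2}$$

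*Opening the cavity.* Now put $W=5$ on $(R,R+T]$ and $W=1$ beyond $R+T$. Set
$$\delta=a(\lambda)^2e^{-2\kappa(\lambda)T},\qquad z=\lambda+i\delta .$$
As $T\to\infty$, $\delta T\to0$. Since $1\le\kappa(\lambda)\le\sqrt3$, (7.2) shows that for large $T$
$$|y_z(R+T)|+|y_z'(R+T)|\le C\delta^{1/2},$$
with an absolute constant $C$. Also $|\int fy_z|\ge w_\lambda^{1/2}/2$ for large $T$.

Let $u$ be the profile of $(L-z)^{-1}f$. Near $0$ it is a multiple of $y_z$. Beyond $R+T$ it is a multiple of $e^{i\omega\rho}$, where $\omega=\sqrt{z-1}$ satisfies $|\omega|\le2$ and $0<\operatorname{Im}\omega\le\delta/2$. Green's identity gives
$$\int fy_z=u(R+T)\,(y_z'-i\omega y_z)(R+T).$$
Hence $|u(R+T)|\ge c\,w_\lambda^{1/2}\delta^{-1/2}$. For large $T$ we have $R+T<1/\delta$. So the inequality in (7.1) holds on the whole shell $\{1\le\delta|x|\le2\}$, with a constant depending only on $n$.

Different eigenvalues have different values of $\kappa(\lambda)$. So for large $T$ the new numbers $\delta$, listed in decreasing order after the earlier ones, satisfy $\delta_{j+1}\le4^{-j}\delta_j$. Fix such a $T$.

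*Preserving the estimates.* By the resolvent identity, any change of $W$ beyond a radius $R'$ changes $(L-z)^{-1}f$ in $L^2$ by at most $4\delta^{-1}\|u\|_{L^2(R',\infty)}$. By Chebyshev's inequality, we can choose $R'>R+T+1$ so large that each new lower bound survives every such change, with half the constant, on half of its shell.

Fix $W$ on $[0,R']$ and repeat. Each stage adds at least $3/4$ to $\sum_jw_j$. ∎

**Lemma 7.** *Let $L$ be self-adjoint on $L^2(\mathbb R^n)$ and $f\in L^2$. Suppose $|\psi_j|\le1$, $\delta_{j+1}\le4^{-j}\delta_j$, and (7.1) holds. Let $b_j\ge0$ be bounded, with $\sum_jb_j^pw_j^{p/2}=\infty$. Then there are signs such that $m=\sum_j\pm b_j\delta_j^s\psi_j$ satisfies $m(L)f\notin L^p$.*

*Proof.* Put $v_j=b_j\delta_j^s\psi_j(L)f$. By (7.1), $\int_{\Gamma_j}|v_j|^p\gtrsim b_j^pw_j^{p/2}$. Since $|a+v|^p+|a-v|^p\ge|v|^p$, we can choose the signs one at a time so that
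$$\int_{\Gamma_j}\Big|\sum_{l\le j}\pm v_l\Big|^p\gtrsim b_j^pw_j^{p/2}.$$
By Hölder and the $L^2$ bound,
$$\Big\|\sum_{l>j}\pm v_l\Big\|_{L^p(\Gamma_j)}\lesssim(\delta_{j+1}/\delta_j)^s\le4^{-js}.$$
The shells are disjoint, so summing over $j$ proves the lemma. ∎

Suppose now that (c) fails. There are two cases.

**Case 1: $\alpha<s+1/r$, or $\alpha=s+1/r$ and $\sigma\ge1/\gamma$.** Use Proposition 6 and take
$$b_j=w_j^\gamma(w_1+\dots+w_j)^{-1/p}.$$
Since $p\gamma<1$, the Abel–Dini theorem gives $b\in\ell^{1/\gamma}$ and $\sum_jb_j^pw_j^{p/2}=\infty$. Let $m$ be given by Lemma 7.

We have $\psi_j(\lambda)=i\delta_j\int_0^\infty e^{-\delta_jt}e^{-it(\lambda-\lambda_j)}dt$. Therefore, for $l\ge1$ and $1\le r\le\infty$,
$$2^{l(s+1/r)}\|(\Pi_l-\Pi_{l-1})m\|_r\lesssim\sum_jb_j(2^l\delta_j)^{s+1}e^{-c2^l\delta_j}.$$
The right side lies in $\ell^{1/\gamma}$ as a sequence in $l$, because the $\delta_j$ are lacunary. So $m$ belongs locally to $B^{s+1/r}_{r,1/\gamma}$. Moreover, $m$ is holomorphic and bounded on $\{|\lambda-3|>2\}$. Hence $m$ satisfies $H(B^{s+1/r}_{r,1/\gamma})$, and therefore $H(B^\alpha_{r,\sigma})$.

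**Case 2: $r=\infty$, $\alpha=s$ and $\sigma>p$.** Here the classical oscillating example suffices. Take $L=-\Delta$ and a radial $f\in C_c^\infty$ with $\hat f\ne0$ on $\{|\xi|\le1\}$. Let $\psi_j(\lambda)=\chi(\lambda)e^{i\lambda/\delta_j}$, where $\chi\in C_c^\infty(1/8,2)$, $0\le\chi\le1$, and $\chi=1$ on $[1/4,1]$.

The function $g=\chi(L)f$ is radial and Schwartz. The formula for the Schrödinger kernel gives, uniformly in $x$ as $t\to\infty$,
$$|e^{itL}g(x)|=(4\pi t)^{-n/2}\big(|\hat g(x/2t)|+o(1)\big).$$
So (7.1) holds with $w_j=1$ for any sufficiently small $\delta_j$. Choose them with $\delta_{j+1}\le4^{-j}\delta_j$, and apply Lemma 7 with $b_j=j^{-1/p}$. Since $b\in\ell^\sigma$, the resulting $m$ is $\chi$ times a lacunary series in $B^s_{\infty,\sigma}$.

**Conclusion.** In both cases $m$ satisfies $H(B^\alpha_{r,\sigma})$ and $m(L)f\notin L^p$. Let $\chi_1$ be smooth, vanishing near $0$ and equal to $1$ on $[1/8,\infty)$. Then $\tilde m=\lambda^{-M}\chi_1m$ also satisfies $H(B^\alpha_{r,\sigma})$.

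The function $L^Mf$ is a block, so it belongs to $H^p_L$. But $\tilde m(L)L^Mf=m(L)f$, whose square function is not in $L^p$ by (4.5). Thus (b) fails, and Theorem B is proved. ∎
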